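\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hF}{\widehat F}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Natural extensions of positive measure]{Natural extensions of positive measure for piecewise homographic continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnoux and Schmidt attach to a piecewise expanding map a volume preserving skew product. Its attractor models the natural extension, provided that two measure theoretic hypotheses hold. We remove one hypothesis and, when the logarithm of the Jacobian is integrable, give a necessary and sufficient condition for the other, which is that the attractor have positive measure. For interval maps with finitely many branches this is an open set condition. It is always met when the branches lie in a discrete group of M\"obius transformations, in any dimension and for any measurable partition. The group is then a lattice, and the natural extension suspends to a finite extension of the geodesic flow, whose degree is the number of tail classes in a typical orbit. We show that integrability cannot be dropped, and that the attractor of the Jacobi--Perron algorithm has measure zero.
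\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The density that Gauss found for regular continued fractions is today most easily explained by a picture. Nakada, Ito and Tanaka \cite{NIT} realized the natural extension of the Gauss map on a plane region, and the density is the size of the fibers of this region. The region can also be seen as a cross section for the geodesic flow on the modular surface, see \cite{Se}.

Arnoux and Schmidt \cite{AS}, building on \cite{AN}, made a general method of this. To an expanding map $T$ they associate a skew product $F$ that locally preserves Lebesgue measure $m$, and they show that it has a compact attractor $K$. Their main theorem says that $F$ on $K$ is the natural extension of $T$ if
\begin{equation}\label{e:hyp}
m(K)>0\qquad\text{and}\qquad m(K\setminus F(K))=0 .
\end{equation}
The first question they leave open is when \eqref{e:hyp} holds. They expect something like an open set condition, and they single out the case of branches generating a lattice.

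Positivity has been proved one family at a time, usually by constructing the domain; see \cite{KU,KSS,NS,CKS1} for interval maps and \cite{EINN} for the Hurwitz map. Panti \cite{P2} showed that the dual attractors of Farey type maps with full branches in extended Hecke groups contain intervals. The general results that we know of, in \cite{AS2,CKS2}, assume both a domain of positive measure and a lattice. They deduce that entropy times mass is at least the volume of the unit tangent bundle. Equality for a family of maps in triangle groups was conjectured in \cite{CKS1} and proved by Schmidt \cite{S}. Lukyanenko and Vandehey \cite{LV} obtained ergodicity and an almost everywhere Serret theorem for a large class of continued fractions in higher dimension, by a method that does not show the invariant measure to be finite. For a class of maps in $\mathrm{PGL}_2(\Z)$, Panti \cite{P1} bounded the number of tail classes in an orbit.

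Our approach is to add a time coordinate to $F$, and to ask how large a set can be if no two of its points have orbits that merge. This largest size turns out to be the integral of the logarithm of the Jacobian over the attractor. When the branches lie in a discrete group, a fundamental domain supplies such a set at once.

\subsection{Main results}
Let $I\subset\R^d$ be a Borel set of positive measure, with a countable Borel partition $\{I_\alpha\}$. Let $T:I\to I$ agree on each $I_\alpha$ with a $C^1$ diffeomorphism $T_\alpha$ defined near $I_\alpha$, and let $f:I\to\R^d$ be Borel. Put
\[
A(x)=(T'(x)^*)^{-1},\qquad r(x)=\log|\det T'(x)|,
\]
\[
F(x,y)=(Tx,\,A(x)y+f(x)),\qquad \hF(x,y,t)=(F(x,y),\,t-r(x)).
\]
Write $F^n(x,y)=(T^nx,F^n_x y)$, and let $A_n(x)$ be the linear part of the affine map $F^n_x$. We call $T$ \emph{conformal} if every $A(x)$ is a similarity, as is always the case for $d=1$.

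We call the system \emph{expanding} if $I$ and $f$ are bounded and $\|A_n(x)\|\le C\kappa^n$ for some $C$ and some $\kappa<1$. Its \emph{attractor} is then
\[
\Omega=\bigcap_{n\ge0}\ \bigcup_{k\ge n}F^k(I\times B),
\]
where $B$ is any sufficiently large ball. No closure is taken.

The setting of \cite{AS} is contained in what we call the \emph{compact setting}. There $I$ and the $I_\alpha$ are compact, the $I_\alpha$ partition $I$ up to null sets, the $T_\alpha(I_\alpha)$ cover $I$, $\|A\|\le\kappa<1$, and $f$ is bounded and continuous on each $I_\alpha$. Let $F_\alpha$ be the branch of $F$ over $I_\alpha$. By \cite[Theorem 1]{AS}, there is a unique compact $K$ with nonempty fibers such that $K=\overline{\bigcup F_\alpha(K_\alpha)}$, where $K_\alpha$ is the part of $K$ over $I_\alpha$.

\begin{defin}
Two points $p,p'$ of $Z=I\times\R^d\times\R$ are \emph{equivalent} if $\hF^np=\hF^{n'}p'$ for some $n,n'\ge0$. A \emph{packing} is a Borel subset of $Z$ with no two distinct equivalent points. We let $V$ be the supremum of the measures of packings.
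\end{defin}

\begin{defin}
Points $x,x'\in I$ are in the same \emph{tail class} if $T^nx=T^{n'}x'$ for some $n,n'\ge 0$. Their \emph{neighbor map} is then $h_{x,x'}=(F^{n'}_{x'})^{-1}\circ F^n_x$. The \emph{separation condition} holds on $E\subset I$ if the neighbor maps of distinct points of $E$ avoid some neighborhood of the identity in the affine group. We say that (S) holds if it holds on some Borel set of positive measure.
\end{defin}

This is a measurable form of the condition of Bandt and Graf \cite{BG} for self-similar sets.

\begin{thm}\label{t:exp}
Suppose that the system is expanding.
\begin{enumerate}
\item[(a)] Up to null sets, $F$ is a bijection of $\Omega$. If $m(\Omega)>0$, then the measure of the fiber $\Omega(x)$ is a bounded invariant density for $T$, and $(\Omega,m,F)$ is the corresponding natural extension. In the compact setting $\Omega\subset K$, and $m(K\setminus\Omega)=0$ if and only if $m(K\setminus F(K))=0$.
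\item[(b)] If $r\in L^1(I,m)$, then $V=\int_\Omega r\,dm$. Moreover $m(\Omega)>0$ if and only if $V>0$. For conformal $T$, this holds if and only if {\rm(S)} holds.
\end{enumerate}
\end{thm}

When an invariant density is known to exist, neither uniform expansion nor boundedness is needed.

\begin{thm}\label{t:meas}
Suppose that $T$ preserves an ergodic probability $\mu$ equivalent to $m|_I$, that $r$, $\log^+\|A\|$ and $\log^+|f|$ are $\mu$-integrable, and that $\lim\frac1n\log\|A_n\|<0$ almost everywhere. Then $\mu$ has an ergodic $F$-invariant lift $\nu$, given by \eqref{e:series} below, with the following property. If $V=0$, then $\nu$ is singular. If $V>0$, then $\nu$ is normalized Lebesgue measure on a set $\Omega$, the system $(\Omega,\nu,F)$ is the natural extension of $(I,\mu,T)$, and $V=\int_\Omega r\,dm$. For conformal $T$, one has $V>0$ if and only if {\rm(S)} holds.
\end{thm}

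For conformal $T$, the hypothesis on $A_n$ only says that $T$ is not almost everywhere injective, see Remark~\ref{r:conf}.

The next result is the analog of Schief's theorem \cite{Sch} (see also \cite{PRSS}) for maps that need not be Markov.

\begin{thm}\label{t:osc}
In the compact setting with $d=1$, suppose that $I$ is an interval, that the $I_\alpha$ are finitely many intervals, and that the $T_\alpha$ are $C^2$. The following are equivalent:
\begin{enumerate}
\item[(i)] $m(K)>0$;
\item[(ii)] condition {\rm(S)};
\item[(iii)] $K$ has nonempty interior;
\item[(iv)] there is a nonempty bounded open set $O\subset I\times\R$ such that the sets $F_\alpha(O\cap(\Int I_\alpha\times\R))$ are pairwise disjoint subsets of $O$.
\end{enumerate}
In all cases $m(\partial K)=0$.
\end{thm}

Now let the $T_\alpha$ be M\"obius transformations of $\R^d\cup\{\infty\}$, possibly reversing orientation. The \emph{standard parameter} is
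\begin{equation}\label{e:std}
f(x)=\frac{Tx-T_\alpha\infty}{|Tx-T_\alpha\infty|^2}\qquad(x\in I_\alpha),
\end{equation}
with $f(x)=0$ if $T_\alpha\infty=\infty$. For a branch in $\mathrm{SL}_2(\R)$ this is the choice $-c(cx+d)$ of \cite{AS}. For a discrete group $\Gamma$, let $\vol(\Gamma)$ be the volume of $\Gamma\backslash T^1\HH^{d+1}$, normalized as in \S\ref{ss:coord}. For $d=1$ it is $\pi$ times the area of $\Gamma\backslash\HH^2$.

\begin{thm}\label{t:disc}
Let the $T_\alpha$ lie in a discrete group $\Gamma$, and let $f$ be standard. Assume the hypotheses of Theorem~\ref{t:exp}(b), or those of Theorem~\ref{t:meas}. Then $\Gamma$ is a lattice, $m(\Omega)>0$, and almost every $F$-orbit enters $\Omega$. There is an integer $N\ge1$ such that $\Gamma x\cap I$ consists of exactly $N$ tail classes for almost every $x$, and
\begin{equation}\label{e:main}
\int_\Omega\log|\det T'|\,dm=N\vol(\Gamma).
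\end{equation}
The map $F$ has at most $N$ ergodic components in $\Omega$. If $r>0$, the suspension of $(\Omega,m,F)$ with roof $r/d$ is an $N$-to-one extension of the geodesic flow.
\end{thm}

Where Rohlin's formula applies, the left side of \eqref{e:main} is entropy times mass. So this product is always an integer multiple of the volume, and it equals the volume exactly when Serret's theorem holds almost everywhere.

We say that $T$ is of \emph{continued fraction type} if $I$ is bounded and the $T_\alpha$ are distinct and lie in finitely many cosets $\Lambda g_j$, where $\Lambda\subset\Gamma$ is a group of translations. Let $\Gamma_\infty$ be the stabilizer of $\infty$.

\begin{thm}\label{t:cf}
Let $T$ be of continued fraction type in a discrete group $\Gamma$, with $f$ standard and $\|A_n\|\le C\kappa^n$ for some $\kappa<1$. Then Theorem~\ref{t:disc} applies. Furthermore:
\begin{enumerate}
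\item[(a)] if $\Lambda$ is nontrivial and the $\Lambda$-translates of $I$ are disjoint up to null sets, then $N\le[\Gamma_\infty:\Lambda]$;
\item[(b)] in the compact setting, \eqref{e:hyp} holds, $K$ has nonempty interior, and $m(\partial K)=0$.
\end{enumerate}
\end{thm}

Indifferent fixed points are treated in \S\ref{ss:indiff}. Section~\ref{s:ex} shows that, even in $\mathrm{PSL}_2(\Z)$, one can neither replace $\Omega$ by $K$ in Theorem~\ref{t:disc} nor omit the integrability of $r$. It also shows that the theorem fails for projective maps in $\mathrm{SL}_3(\Z)$.

\section{Basic definitions and lemmas}

\subsection{Conventions}
Every branch of $F$ or of $\hF$ is injective and preserves Lebesgue measure. Hence images and preimages of Borel sets are Borel, and those of null sets are null. We may therefore discard a null set together with all points whose orbits meet an orbit issued from it, and we do so freely. In particular, a map that is a bijection up to null sets will be treated as a bijection. For $S$ of finite measure, $m(F(S))\le m(S)$, with equality exactly when $F$ is injective on $S$ up to a null set. The fiber of a set $S$ over $x$ is written $S(x)$.

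Put $r_n=\sum_{k<n}r\circ T^k=-\log|\det A_n|$. Under the hypotheses of Theorem~\ref{t:exp} or~\ref{t:meas}, $\liminf r_n/n>0$ almost everywhere. The eventually periodic points of $T$ form a null set. In the first case this is because each periodic point is an isolated fixed point of a composition of branches, and in the second because $\mu$ is ergodic and has no atoms. We discard these points.

Then $h_{x,x'}$ does not depend on the choice of $n,n'$, and $h_{x',x''}h_{x,x'}=h_{x,x''}$. The only point over $x'$ equivalent to $(x,y,t)$ is $(x',\widehat h_{x,x'}(y,t))$, where
\[
\widehat h(y,t)=(h(y),\,t+\log|\det h|).
\]
A translate of a packing in the $t$ direction is again a packing.

\subsection{Invariant sets}

\begin{lem}\label{l:inv}
Let $U$ be a Borel set of finite measure with $F(U)\subset U$. Up to null sets, $F$ is a bijection of $\Omega=\bigcap F^n(U)$.
\end{lem}

\begin{proof}
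The sets $U_n=F^n(U)$ decrease, $F(\Omega)\subset\Omega$, and
\[
m(\Omega)\le m(F(U_n))\le m(F(\Omega))+m(U_n\setminus\Omega).
\]
Letting $n\to\infty$ gives $m(F(\Omega))=m(\Omega)$. This yields both surjectivity and injectivity.
\end{proof}

Given $\Omega$, we write $W=\bigcup_{n\ge0}F^{-n}(\Omega)$ for the set of points whose orbit enters $\Omega$.

\begin{lem}\label{l:fund}
Suppose that $F$ is a bijection of $\Omega$, that $0<m(\Omega)<\infty$, and that $r\in L^1(\Omega)$. Then there is a packing $\Sigma\subset\Omega\times\R$ that meets almost every class of $W\times\R$, and $m(\Sigma)=\int_\Omega r\,dm>0$. No packing contained in $W\times\R$ has larger measure. If $r>0$, one can take $\Sigma=\{(x,y,t):(x,y)\in\Omega,\ 0\le t<r(x)\}$.
\end{lem}

\begin{proof}
Let $\phi(x)=m(\Omega(x))$, which is positive and finite almost everywhere on $\Omega$. Since $F_x(\Omega(x))\subset\Omega(Tx)$, the function
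\[
\rho=r+\log\phi\circ T-\log\phi
\]
is nonnegative. The Birkhoff averages of $\rho$ and $r$ differ by $\frac1n(\log\phi\circ T^n-\log\phi)$, which tends to $0$ in measure on $\Omega$. So they have the same limit, which is positive. By the ergodic theorem, $\int_\Omega\rho=\int_\Omega r>0$, and the sums of $\rho$ along almost every orbit diverge in both directions of time.

In the coordinate $s=t-\log\phi(x)$, the map $\hF$ acts by $s\mapsto s-\rho(x)$. Hence almost every $\hF$-orbit in $\Omega\times\R$ meets $\Sigma=\{0\le s<\rho(x)\}$ exactly once. Equivalent points of $\Omega\times\R$ lie on one orbit, because $F$ is injective on $\Omega$. Thus $\Sigma$ is as required. When $r>0$, the same argument works with $t,r$ in place of $s,\rho$.

Finally, the map sending a point of $W\times\R$ to its representative in $\Sigma$ is piecewise measure preserving, and it is injective on any packing.
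\end{proof}

\begin{rem}\label{r:conf}
Apply the first paragraph of this proof to the density $\phi$ of an ergodic invariant probability $\mu$ with $r\in L^1(\mu)$. It gives $\int r\,d\mu=\int\rho\,d\mu$, where $e^{-\rho(x)}$ is the conditional probability of $x$ given $Tx$. So $\int r\,d\mu>0$ exactly when $T$ is not almost everywhere injective. In the conformal case, $\log\|A_n\|=-r_n/d$.
\end{rem}

\subsection{Packings and separation}

\begin{lem}\label{l:sep}
\begin{enumerate}
\item[(a)] If $P$ is a packing, then $\{x:m(P(x))>0\}$ is a countable union of Borel sets on which the separation condition holds.
\item[(b)] If $T$ is conformal and the separation condition holds on a Borel set $E$, then $E\times\R^{d+1}$ is a countable union of packings.
\end{enumerate}
In particular $V>0$ implies {\rm(S)}, and the converse holds for conformal $T$.
\end{lem}

\begin{proof}
(a) We may assume $P$ bounded. For each finite union $S$ of rational boxes in $\R^{d+1}$, let $E_S=\{x:m(P(x)\triangle S)<m(S)/4\}$. These sets cover the set in question. For $h$ in a neighborhood of the identity, $|\det h|<2$ and $m(S\setminus\widehat hS)<m(S)/4$. For such $h$ and for $x,x'\in E_S$,
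\[
m(S\setminus\widehat hP(x))+m(S\setminus P(x'))<m(S),
\]
so $\widehat hP(x)$ meets $P(x')$. As $P$ is a packing, $h$ cannot be $h_{x,x'}$ with $x\ne x'$.

(b) Let $Q\subset\R^{d+1}$ be compact, and fix a point of $E\times Q$, lying over $x$. If an equivalent point of $E\times Q$ lies over $x'$, then $h_{x,x'}$ belongs to a compact set of similarities depending only on $Q$. For distinct such $x',x''$, the map $h_{x,x''}h_{x,x'}^{-1}=h_{x',x''}$ stays away from the identity. Hence every class meets $E\times Q$ in a finite set. For each $k$, the points that come $k$th in these finite sets, in lexicographic order, form a packing. This set is Borel, because the equivalence relation is a countable union of graphs of Borel injections.
\end{proof}

\section{A criterion for positive measure}

\subsection{Expanding maps}

\begin{proof}[Proof of Theorem~\ref{t:exp}]
We have $|F^n_xy|\le C\kappa^n|y|+R$, with $R=C\sup|f|/(1-\kappa)$. Let $B$ be centered at $0$, of radius larger than $R$, and put $U=\bigcup_{k\ge0}F^k(I\times B)$. Then $U$ is bounded and $F(U)\subset U$. Every bounded set is sent into $U$ by some power of $F$. With $U_n=F^n(U)$ we have $\Omega=\bigcap U_n$.

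(a) By Lemma~\ref{l:inv}, $F$ is a measure preserving bijection of $\Omega$. So the marginal of $m|_\Omega$ is $T$-invariant, and its density is bounded. Suppose that the backward orbits of two points of $\Omega$ have the same projection to $I$. Then the points are within $C\kappa^n\operatorname{diam}U$ of each other for all $n$, so they coincide. As in \cite{AS}, it follows that $(\Omega,m,F)$ is the natural extension.

In the compact setting, write a point of $\Omega$ as $F^n(x,y)$ with $(x,y)\in U$, and choose $y'\in K(x)$. The point $F^n(x,y')$ lies in $K$ and is at distance $O(\kappa^n)$ from the given one. Hence $\Omega\subset K$. If $K\setminus F(K)$ is null, then up to null sets $K\subset F^n(K)$ for all $n$, and so $K\subset\Omega$. The converse follows from $F(\Omega)=\Omega$.

(b) We claim that
\begin{equation}\label{e:key}
\text{every packing is contained in $W\times\R$, up to a null set.}
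\end{equation}
It suffices to show that a bounded packing $P$ disjoint from $W\times\R$ is null. Fix $n$, and choose $k_0$ such that $\hF^k(P)\subset U_n\times\R$ for all $k\ge k_0$. Let $s$ be so large that $t+s\ge0$ on $P$. For $p=(x,y,t)\in P$, let $k_s(p)$ be the least $k\ge 0$ with $r_{k+1}(x)>t+s$. For this $k$,
\[
0\le t+s-r_k(x)<r(T^kx).
\]
The map $p\mapsto\hF^{k_s(p)}(x,y,t+s)$ is piecewise measure preserving, and it is injective because $P$ is a packing. It sends $\{k_s\ge k_0\}$ into
\[
\{(x,y,t):(x,y)\in U_n\setminus\Omega,\ 0\le t<r(x)\}.
\]
Since $k_s\to\infty$ pointwise as $s\to\infty$, we obtain
\[
m(P)\le\int_{U_n\setminus\Omega}r^+\,dm .
\]
Now $r$ is integrable on the bounded set $U$, so the right side tends to $0$ as $n\to\infty$. This proves \eqref{e:key}.

If $m(\Omega)=0$, then $W$ is null and $V=0$. Otherwise \eqref{e:key} and Lemma~\ref{l:fund} give $V=\int_\Omega r\,dm>0$. The last assertion is Lemma~\ref{l:sep}.
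\end{proof}

\subsection{Maps with an invariant density}

\begin{proof}[Proof of Theorem~\ref{t:meas}]
Let $\bar\mu$ be the natural extension of $\mu$, a measure on two-sided orbits $\bar x=(x_n)$. By Kingman's theorem, $\|A_k(x_{-k})\|$ decays exponentially. By Birkhoff's theorem, $\log^+|f(x_{-k})|=o(k)$. So the series
\begin{equation}\label{e:series}
y(\bar x)=\sum_{k\ge1}A(x_{-1})\cdots A(x_{-k+1})f(x_{-k})
\end{equation}
converges almost everywhere. The map $\bar x\mapsto(x_0,y(\bar x))$ intertwines the shift and $F$. Let $\nu$ be the image of $\bar\mu$; it is invariant and ergodic. The branches of $F$ preserve $m$, so the absolutely continuous and singular parts of $\nu$ are both invariant, and one of them vanishes. Put $\lambda=\int r\,d\mu>0$.

Suppose that $\nu$ has a density $g$. Invariance says that $g(w)=\sum_{Fz=w}g(z)$ almost everywhere. So $g\circ F\ge g$, and $g$ is $\nu$-almost everywhere constant by ergodicity. Thus $g=1_\Omega/m(\Omega)$ for a set $\Omega$, and the same equation says that $F$ is a bijection of $\Omega$. The whole orbit $\bar x$ can then be recovered from $(x_0,y(\bar x))$, so we have the natural extension. Lemma~\ref{l:fund} gives $V\ge\lambda\,m(\Omega)>0$.

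Conversely, let $P$ be a bounded packing of positive measure, and fix $\epsilon>0$. There are a constant $c$ and a subset $P'\subset P$ with $m(P')\ge(1-\epsilon)m(P)$, on which
\[
|t-r_k(x)+k\lambda|\le\epsilon k+c\qquad\text{for all }k\ge0 .
\]
Each $\hF^k$ is injective on $P'$. The sets $\hF^k(P')$ are pairwise disjoint, since $P'$ is a packing and there are no periodic points. For $k<n$, their last coordinates lie in one interval of length $(\lambda+2\epsilon)n+2c$. Hence, for every nonnegative $\psi\in C_c(\R^{2d})$,
\[
\int_{P'}\frac1n\sum_{k<n}\psi(F^k(x,y))\,dm\le\Big(\lambda+2\epsilon+\frac{2c}n\Big)\int\psi\,dm .
\]
For almost every $x$, some point over $x$ is generic for $\nu$. As $\|A_k(x)\|\to0$, every point over $x$ is then generic. So the left side tends to $m(P')\int\psi\,d\nu$. Letting $\epsilon\to0$ gives $m(P)\,\nu\le\lambda\,m$.

Thus $\nu$ is absolutely continuous, and $m(P)\le\lambda\,m(\Omega)$. It follows that $V=\lambda\,m(\Omega)=\int_\Omega r\,dm$. Lemma~\ref{l:sep} finishes the proof.
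\end{proof}

\begin{rem}\label{r:key}
Statement \eqref{e:key} holds here too when $V>0$. Indeed, for any packing $P$, the set $\Sigma\cup(P\setminus(W\times\R))$ is a packing, and $m(\Sigma)=V<\infty$.
\end{rem}

\section{The open set condition}

We use a classical fact, see \cite{LY} and \cite[Chapters 5 and 8]{BoG}. For an expanding interval map with finitely many $C^2$ branches, every invariant density agrees almost everywhere with a function of bounded variation, and is essentially bounded away from $0$ on the set where it is positive.

\begin{proof}[Proof of Theorem~\ref{t:osc}]
There are finitely many branches, so $K=\bigcup F_\alpha(K_\alpha)$. By Theorem~\ref{t:exp}, $K=\Omega$ up to a null set, and (i) is equivalent to (ii).

If (iii) holds, take $O=\Int K$. The images in (iv) are open subsets of $K$ with null intersections, so they are disjoint subsets of $O$. If (iv) holds, then $m(F^n(O))=m(O)$ for all $n$, whence $m(\Omega)\ge m(O)>0$. It remains to prove that almost every point of $K$ is an interior point. For this we may assume that $m(K)>0$.

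Let $\phi(x)=m(K(x))$ and $X=\{\phi>0\}$. After discarding null sets, $F$ is a bijection of $\Omega$, and there is $\beta>0$ such that $m(\Omega(x))=\phi(x)\ge\beta$ whenever $\Omega(x)$ is nonempty. Applying Lemma~\ref{l:sep} to $\Sigma$, we see that $X\times\R^2$ is a countable union of packings. By \eqref{e:key}, almost every point of $X\times\R$ lies in $W$.

Let $L=\max|T'|$, let $D\ge1$ bound the diameters of the fibers of $K$, and put $c=\beta/(DL)$. We claim that for $(x,y)\in W\setminus\Omega$ and $0<\delta\le1$,
\begin{equation}\label{e:por}
m([y-\delta,y+\delta]\setminus\Omega(x))\ge c\delta .
\end{equation}
Let $n\ge1$ be least with $F^n(x,y)\in\Omega$. For $k\ge1$, let $(x_k,y_k)$ be the point of $\Omega$ that $F^k$ sends to $F^n(x,y)$. The set
\[
Q_k=(F^n_x)^{-1}F^k_{x_k}(\Omega(x_k))
\]
contains $y$. If it met $\Omega(x)$, injectivity on $\Omega$ would give $T^{n-1}x=x_1$. Then $F^{n-1}(x,y)$ and $(x_1,y_1)$ would lie in one fiber and have the same image. They would be equal, contrary to the choice of $n$. So $Q_k$ is disjoint from $\Omega(x)$.

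Now $Q_k$ is a copy of $\Omega(x_k)$ scaled by $\sigma_k=|(T^n)'(x)|/|(T^k)'(x_k)|$. We have $\sigma_1\ge1/L$, $\sigma_{k+1}\ge\sigma_k/L$ and $\sigma_k\to0$. The first $k$ with $D\sigma_k\le\delta$ therefore has $\sigma_k\ge\delta/(DL)$. This $Q_k$ lies in $[y-\delta,y+\delta]$ and has measure at least $c\delta$, which proves \eqref{e:por}.

Almost every $(x_0,y_0)\in K$ has the following properties: $x_0\in X\cap\Int I$, the version of $\phi$ of bounded variation is continuous at $x_0$ with value $\phi(x_0)$, and $y_0$ is a density point of $K(x_0)$. Choose $\delta\le1$ such that $J=[y_0-2\delta,y_0+2\delta]$ satisfies $m(J\setminus K(x_0))<c\delta/2$.

Since $K$ is compact, $K(x)$ lies in any given neighborhood of $K(x_0)$ when $x$ is near $x_0$. With the continuity of $\phi$, this shows that almost every $x$ near $x_0$ lies in $X$ and satisfies $m(K(x_0)\setminus K(x))<c\delta/2$. For such $x$ we have $m(J\setminus K(x))<c\delta$. By \eqref{e:por}, almost every $y$ with $|y-y_0|<\delta$ then belongs to $K(x)$. So the closed set $K$ has full measure in a neighborhood of $(x_0,y_0)$, and hence contains that neighborhood.
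\end{proof}

\section{Piecewise homographies}

\subsection{Coordinates on the unit tangent bundle}\label{ss:coord}
We use the upper half-space model of $\HH=\HH^{d+1}$. The following extends to all dimensions the coordinates used in \cite{AS}. To $(x,y,t)\in\R^d\times\R^d\times\R$ associate the geodesic from $u=x-y/|y|^2$ to $x$, where $u=\infty$ if $y=0$. Take its unit tangent vector at the point where it crosses the horosphere at $x$ of Euclidean diameter $e^{-t/d}$. This parametrizes the vectors whose forward endpoint is finite. The geodesic flow for time $s$ is $t\mapsto t+ds$.

A M\"obius transformation $M$ satisfies
\[
|Mx-Mu|^2=\|M'(x)\|\,\|M'(u)\|\,|x-u|^2 .
\]
Since $y=\nabla_x\log|x-u|$, logarithmic differentiation shows that $M$ sends $y$ to $(M'(x)^*)^{-1}y$ plus a term independent of $u$. Setting $u=\infty$ identifies this term as \eqref{e:std}. Also, $M$ multiplies the diameters of horospheres at $x$ by $\|M'(x)\|$.

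Hence, for the standard parameter, $\hF$ is given over $I_\alpha$ by the action of $T_\alpha$ on $T^1\HH$. The measure $dx\,dy\,dt$ is invariant under all isometries, so it is a multiple of Liouville measure. We use it to define $\vol(\Gamma)$.

\subsection{Discrete groups}
We need Moore's theorem \cite{M}: in a unitary representation of the identity component of the isometry group of $\HH$, a vector fixed by the diagonal one-parameter subgroup is fixed by the whole group. Thus, for any discrete $\Gamma$, a function in $L^2(\Gamma\backslash T^1\HH)$ that is invariant under the geodesic flow is constant. The idea of using ergodicity of the flow to show that a suspension covers the quotient is that of \cite{AS2}.

\begin{proof}[Proof of Theorem~\ref{t:disc}]
The group $\Gamma$ acts properly discontinuously on $T^1\HH$, and freely off a null set. So almost all of $T^1\HH$ is covered by countably many open sets, each meeting every $\Gamma$-orbit at most once. Equivalent points of $Z$ lie in one $\Gamma$-orbit. Hence $Z$ is a countable union of packings, up to a null set, and $V>0$.

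By Theorem~\ref{t:exp} or~\ref{t:meas}, we have $m(\Omega)>0$ and $V=m(\Sigma)=\int_\Omega r\,dm<\infty$. By \eqref{e:key} and Remark~\ref{r:key}, $W$ has full measure in $I\times\R^d$. So almost every class of $Z$ meets $\Sigma$ exactly once.

Let $N(v)$ be the number of points of $\Gamma v\cap\Sigma$. Unfolding gives
\[
\int_{\Gamma\backslash T^1\HH}N\,dm=m(\Sigma)\in(0,\infty).
\]
For almost every $v$, $N(v)$ is also the number of classes in $\Gamma v\cap Z$. The forward endpoint $x$ of almost every $v$ has trivial stabilizer in $\Gamma$. In that case two points of $\Gamma v$ coincide as soon as their forward endpoints do, so $N(v)$ is the number of tail classes in $\Gamma x\cap I$.

In particular $N$ is invariant under the geodesic flow. By Moore's theorem applied to $\sqrt N$, it is a positive constant. Therefore $\vol(\Gamma)<\infty$, and \eqref{e:main} holds.

Let $\Omega'\subset\Omega$ be invariant and of positive measure, and let $\Sigma'$ be the part of $\Sigma$ over it. The number of points of $\Gamma v\cap\Sigma'$ is the number of classes in $\Gamma v\cap Z$ that meet $\Omega'\times\R$. This is again invariant under the flow, so it is a positive integer constant. Hence there are at most $N$ disjoint such sets $\Omega'$.

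Finally, if $r>0$, then $\Sigma=\{0\le t<r\}$ is the phase space of the suspension. Its projection to $\Gamma\backslash T^1\HH$ is $N$-to-one and intertwines the flows, since $(x,y,r(x))$ and $(F(x,y),0)$ lie in one $\Gamma$-orbit.
\end{proof}

When $r>0$ and $N=1$, the suspension is the geodesic flow itself, and $F$ is the first return map to the section $\Omega\times\{0\}$.

\subsection{Maps of continued fraction type}
We recall a standard fact about cusps, see \cite[Chapter 12]{R}. If a lattice $\Gamma$ contains a nontrivial translation, then $\Gamma_\infty$ preserves heights, and there is $h_0$ such that any $\gamma\in\Gamma$ taking a point of height at least $h_0$ to another such point lies in $\Gamma_\infty$. Consequently, heights are bounded on $\Gamma Q$ for each compact $Q$.

\begin{proof}[Proof of Theorem~\ref{t:cf}]
On a branch in $\Lambda g_j$, the functions $A,f,r$ are those of $g_j$. If $g_j$ fixes $\infty$, they are constant. If $g_j$ has a finite pole $p_j$, then for some $c_j>0$,
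\begin{equation}\label{e:pole}
\|A(x)\|=c_j|x-p_j|^2,\qquad |f(x)|=c_j|x-p_j| .
\end{equation}
So $f$ is bounded and $r\in L^1(I)$, and Theorem~\ref{t:disc} applies.

Let $z=(x,y)$ and $F_\alpha z$ lie in a fixed bounded set, with $T_\alpha\in\Lambda g_j$ and $r(x)>0$. Consider the geodesic segment $\{g_j(z,t):0\le t\le r(x)\}$. Its first point lies in a fixed compact set, and its last point is a $\Lambda$-translate of $(F_\alpha z,0)$. So both ends have height at least some fixed $h_1>0$. Along a geodesic, height is proportional to $1/\cosh\sigma$ or to $e^{\pm\sigma}$, where $\sigma$ is arclength. It follows that
\begin{equation}\label{e:high}
g_j(z,t)\text{ has height at least }h_1\cosh s\quad\text{if }ds\le t\le r(x)-ds .
\end{equation}

(a) Choose $s$ with $h_1\cosh s\ge h_0$, and put $Q=\overline\Omega\times[-ds,ds]$. Take a typical $v$ whose height exceeds $h_0$ and all heights in $\Gamma Q$.

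Along an $\hF$-orbit in $\Omega\times\R$, the coordinate $t$ goes from $+\infty$ to $-\infty$. So each class in $\Gamma v\cap Z$ contains a point $w=(x,y,t)$ with $(x,y)\in\Omega$ and $0\le t<r(x)$. Neither $w$ nor $\hF w$ lies in $Q$, so \eqref{e:high} applies. It gives $g_jw\in\Gamma_\infty v$, and hence $\hF w\in\Gamma_\infty v$. Thus every class in $\Gamma v\cap Z$ meets $\Gamma_\infty v$. Each $\Lambda$-orbit in $\Gamma_\infty v$ has at most one point in $Z$, and so $N\le[\Gamma_\infty:\Lambda]$.

(b) Along any sequence of distinct indices $\alpha$ with the same $j$, the translations $T_\alpha g_j^{-1}$ tend to infinity. So the $I_\alpha$ shrink to $p_j$. By \eqref{e:pole}, the $y$ coordinate then tends to $0$ uniformly on $F_\alpha(K_\alpha)$. Hence $K\setminus\bigcup F_\alpha(K_\alpha)\subset\{y=0\}$. This gives \eqref{e:hyp}, and $K=\Omega$ up to a null set.

The compact sets $C_\alpha=\{(x,y,t):(x,y)\in K_\alpha,\ 0\le t\le r(x)\}$ partition $\Sigma$ up to null sets. Therefore
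\[
n:=\sum_{\gamma\in\Gamma}\sum_\alpha1_{\gamma C_\alpha}=N\qquad\text{almost everywhere on }T^1\HH .
\]
We claim that the family $\{\gamma C_\alpha\}$ is locally finite at every $v$ with no endpoint in $\Gamma\infty$. If not, there is a sequence of distinct pairs $(\gamma,\alpha)$, with points $w=(x,y,t)\in C_\alpha$, such that $\gamma w\to v$. By proper discontinuity, we may assume that the $\alpha$ are distinct and have the same $j$. In particular $\Lambda$ is nontrivial, so the heights of the $g_jw$ are bounded. By \eqref{e:high}, after passing to a subsequence, either $t$ or $r(x)-t$ is bounded.

In the first case $w$ stays in a compact set, so we may take $\gamma$ constant. The forward endpoint of $v$ is then $\gamma p_j\in\Gamma\infty$. In the second case $T_\alpha w$ stays in a compact set, so we may take $\gamma T_\alpha^{-1}$ constant. The $y$ coordinate of $T_\alpha w$ tends to $0$, so the backward endpoint of $v$ lies in $\Gamma\infty$. This proves the claim.

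On the open set of full measure where the family is locally finite, $n$ is upper semi-continuous. So $n\ge N$ everywhere on this set. Let $v$ be a point of it with $n(v)=N$. A small neighborhood of $v$ meets only the $N$ sets that contain $v$. Since $n\ge N$, it is contained in each of them.

Thus almost every point of $C_\alpha$ is an interior point, and the same follows for $K_\alpha$. Hence $m(\partial K)=0$. As $m(K)>0$, the interior of $K$ is nonempty.
\end{proof}

\subsection{Indifferent fixed points}\label{ss:indiff}

\begin{cor}
Let $T$ be a map of a bounded interval, given on finitely many subintervals by elements of a discrete group $\Gamma$, and let $f$ be standard. Suppose that $|T'_\alpha|>1$ on $\overline{I_\alpha}$, except possibly at a fixed point $p$ of $T_\alpha$ with $T_\alpha'(p)=1$. Then $\Gamma$ is a lattice. There is a set $\Omega$ of positive, possibly infinite, measure such that $(\Omega,m,F)$ is the natural extension of $T$ with an absolutely continuous $\sigma$-finite invariant measure.
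\end{cor}

\begin{proof}
For each such $p$, remove a small neighborhood of $p$ in the corresponding $I_\alpha$, and call the remaining set $E$. Almost every orbit visits $E$ infinitely often. The first return map $T_E$ is uniformly expanding. Its branches are of the form $T_\beta$ or $P^kT_\beta$, where $P$ is the parabolic branch at some $p$.

We have $(P^k)'(x)=(P^kx-p)^2/(x-p)^2$. So on the branches $P^kT_\beta$, the function $\log|T_E'(x)|$ is at most a constant plus $2\log(1/|Tx-p|)$. It is therefore integrable on $E$.

The standard parameter of $P^k$ is $1/(P^kx-P^k\infty)$. For large $k$ it is uniformly bounded at the points where it is used, because $P^k\infty\to p$ while the exit point $P^kx$ stays away from $p$. For each fixed $k$ it is an affine function of $x$. As $|P'|\ge1$ along the excursion, the standard parameter of $T_E$ is bounded.

Theorem~\ref{t:disc} now applies to $T_E$, and gives a set $\Omega_E$ with its bijection $F_E$. Let $\tau$ be the return time, and put $\Omega=\{F^kz:z\in\Omega_E,\ 0\le k<\tau(z)\}$. If $F^kz=F^{k'}z'$ are two such expressions, following the orbit to its next visit to $E$ gives $F_Ez=F_Ez'$. So $z=z'$ and $k=k'$.

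Thus $(\Omega,F)$ is the tower over $(\Omega_E,F_E)$, and $F$ is a measure preserving bijection of $\Omega$. The marginal measure is invariant and finite on $E$, hence $\sigma$-finite. The projection of an $F$-orbit determines the projection of the $F_E$-orbit that it contains, and so determines the orbit.
\end{proof}

\section{Examples: classical and other}\label{s:ex}

\subsection{Triangle groups}
The maps studied in \cite{CKS1,S} belong to the triangle group $\Gamma$ of signature $(p,q,\infty)$. They apply a power of an elliptic generator, and then translate back into a fundamental interval for $\Gamma_\infty=\Lambda$. So they are of continued fraction type. Whenever some power of such a map is uniformly expanding, Theorem~\ref{t:cf} gives $N=1$ and
\[
\int_\Omega\log|T'|\,dm=2\pi^2\Big(1-\frac1p-\frac1q\Big).
\]
For $p=2,3$ this identity was proved in \cite{S}, using explicit domains. The present argument needs no description of the domain and works for every $p$, with eventual expansion as a hypothesis.

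\subsection{Complex continued fractions}
Let $\mathcal O$ be the ring of integers of $\mathbb Q(\sqrt{-D})$, with $D\in\{1,2,3,7,11\}$. Let $I$ be any Borel fundamental domain for $\mathcal O$ whose closure lies in the open unit disc, and let $Tz\in I$ be congruent to $-1/z$ modulo $\mathcal O$. Theorem~\ref{t:cf} applies with $\Gamma=\mathrm{PSL}_2(\mathcal O)$.

Thus $T$ has a finite invariant measure with bounded density, with no regularity assumption on $I$, and $N\le|\mathcal O^\times|/2$. For $D=2,7,11$ this measure is ergodic and $F$ is a first return map of the geodesic flow. The role of the index $[\Gamma_\infty:\Lambda]$ was recognized in \cite{LV}.

For $D=1$ the same holds with $1/z$ in place of $-1/z$. If $I$ is any translate of the closed square $[-\frac12,\frac12]^2$ inside the open unit disc, then $K$ has nonempty interior and null boundary. The centered square gives the Hurwitz map of \cite{EINN}.

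\subsection{Two accelerations of the Gauss map}
Let $H$ be the square of the Gauss map. It has full branches in $\mathrm{PSL}_2(\Z)$, indexed by letters $(a,b)\in\N^2$, and $|H'|\ge4$. In the coordinate $v=y/(1-xy)$, its extension acts on the square $[0,1]^2$. The branch of a word $w$ prefixes the reversed digits of $w$ to the continued fraction of $v$. We write $[w]$ for the cylinder of $w$.

\begin{prop}
There are maps of $[0,1]$ in the compact setting, with branches generating $\mathrm{PSL}_2(\Z)$ and with standard parameter, such that respectively:
\begin{enumerate}
\item[(a)] $r$ is integrable and $0<m(\Omega)<m(K)$, so that \eqref{e:hyp} fails;
\item[(b)] all branches are full, there is a finite invariant measure equivalent to $m$, and $m(K)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
In both examples, the branches of $H$ for all letters with $b\ge2$ are among the branches of $T$. Their inverses are $\left(\begin{smallmatrix}1&0\\a&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$, and these generate the group. Also, $K$ is contained in the square, which is mapped into itself by all branches.

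(a) List all nonempty words as $w_1,w_2,\dots$, and let $u_k$ be the letter $(k,1)$ followed by $w_k$. Put $T=H^{|u_k|}$ on $[u_k]$, and $T=H$ elsewhere. The length $\ell_k$ of $[u_k]$ is at most $k^{-2}$, and $r\le\log(4/\ell_k)$ on it. So $r$ is integrable, and $m(\Omega)>0$ by Theorem~\ref{t:disc}.

Every fiber of $K$ contains a point whose expansion begins with the reversal of $w_k$, for every $k$. So $K$ is the whole square. If $w_j=u_k$, the image of the part of $K$ over $[u_j]$ lies in the image of the part over $[u_k]$. Hence $F$ is not almost everywhere injective on $K$, and $m(K)>m(\Omega)$.

(b) Let $\xi=\theta-1_{[(1,1)]}$, where $\theta\in(0,1)$ is chosen so that $\xi$ has mean zero for the Gauss measure. Let $\xi_n$ be its Birkhoff sums under $H$. By Atkinson's theorem \cite{At}, an integrable function of mean zero over an ergodic system has recurrent sums. So $|\xi_n|<1$ infinitely often, almost everywhere.

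Given any initial letters, the next $k$ letters are all $(1,1)$ with conditional probability at least some $c_k>0$, and likewise for $(2,2)$. By the conditional Borel--Cantelli lemma, $\liminf\xi_n=-\infty$ and $\limsup\xi_n=+\infty$ almost everywhere.

Let $\tau$ be the least $n\ge1$ with $\xi_n>0$, and put $T=H^\tau$. This map has full branches and bounded distortion, so by R\'enyi's theorem it has the required invariant measure. Every nonempty suffix of a word defining a branch has positive sum. Hence the set $\mathcal V$ of irrational $v$ with $\xi_n(v)>0$ for all $n\ge1$ is mapped into itself by every branch. It follows that $K\subset[0,1]\times\overline{\mathcal V}$. But $\mathcal V$ is null, and $\overline{\mathcal V}\setminus\mathcal V$ consists of rationals.
\end{proof}

\subsection{The Jacobi--Perron algorithm}
This is the map $T(x_1,x_2)=(x_2/x_1-a,\,1/x_1-b)$ of $(0,1)^2$, where $a,b$ are the integer parts. Its branches lie in $\mathrm{SL}_3(\Z)$. In the coordinates $y=(p,q)/(1+px_1+qx_2)$, the extension of \cite{AN,AL} is the skew product $F$ with $f=\frac13A\nabla r$. It acts on $(p,q)$ by
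\[
\Psi_{a,b}(p,q)=\frac{(q,1)}{p+aq+b}.
\]
The bounded set $U=\{0\le p,q\le1\}$ satisfies $F(U)\subset U$. The method is reported in \cite{AS} to fail for this map. Here is the reason.

\begin{prop}
For the Jacobi--Perron algorithm, the closure of $\Omega=\bigcap F^n(U)$ has measure zero.
\end{prop}

\begin{proof}
Let $\Delta=\{x_1<x_2\}$. The digits satisfy $0\le a\le b$ and $b\ge1$. The branch $(a,b)$ is full if $a<b$, and has image $\Delta$ if $a=b$. Its domain lies in $\Delta$ if $a\ge1$, and outside $\Delta$ if $a=0$.

By induction, the fiber of $F^n(U)$ in the coordinates $(p,q)$ is a fixed set $L_n$ over $\Delta$, and a fixed set $L_n'\subset L_n$ elsewhere. The sets $\Psi_{a,b}([0,1]^2)$ accumulate only at the origin. So, again by induction, $L_n$ and $L'_n$ differ from their closures by countable sets. It therefore suffices to show that $L=\bigcap L_n$ is null.

By Lemma~\ref{l:inv}, $F$ is almost everywhere injective on $\Omega$. So the sets $\Psi_{a,b}(L)$ with $1\le a<b$ have pairwise null intersections. The same then holds for the sheared copies $\{(p+aq+b,q):(p,q)\in L\}$. Those with $b\le n$ number $\binom n2$, have area $m(L)$, and lie in $[0,2n+1]\times[0,1]$. Letting $n\to\infty$ gives $m(L)=0$.
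\end{proof}

\section{Further questions}

For maps that are not conformal, our criterion is $V>0$, and we have only shown that (S) is necessary. It would be useful to have a condition in terms of neighbor maps that separates the Brun algorithm from that of Jacobi--Perron.

Theorem~\ref{t:osc} assumes dimension one and finitely many branches. Its proof uses bounded derivatives and the regularity of the invariant density. We do not know whether it extends to all maps of continued fraction type in groups that are not discrete. Nor do we have a classification of the maps in such groups that satisfy (S); the map of Hei-Chi Chan discussed in \cite{AS} shows that there are some.

Finally, we have proved the existence of the domain for weakly expanding maps only in dimension one. For complex continued fractions whose fundamental domain reaches the unit circle, Theorem~\ref{t:disc} applies as soon as some first return map satisfies its hypotheses. We do not know whether there is always such a map.

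\end{document}
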